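\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}

\title{The Euclidean Distance Degree Of Complete Intersections Is Attained Over The Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth real complete intersections, of any dimension and any multidegree, on which the distance from a given point has as many real critical points as the generic Euclidean distance degree allows. A single variety can have this property for all data points outside a set of arbitrarily small probability. The same construction shows that the algebraic degree of polynomial optimization and the maximum likelihood degree of general complete intersections are attained by real critical points. In the proof we degenerate a complete intersection to a weighted family of real affine subspaces, indexed by binary trees, and show that every critical point on these subspaces gives rise to its full share of real critical points.
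\end{abstract}

\maketitle

\section{Introduction}

Let $\f=(f_1,\ldots,f_m)$ be a system of polynomials in $\R[x_1,\ldots,x_n]$ with degrees $d_1,\ldots,d_m\geq 1$, where $m\leq n$, and let $X(\f)\subseteq\C^n$ be its zero set. For a data point $u\in\R^n$ consider
\[
 \varphi_u(x)\ :=\ (x_1-u_1)^2+\cdots+(x_n-u_n)^2 .
\]
The critical points of $\varphi_u$ on $X(\f)$ are the feet of the normals to $X(\f)$ that pass through $u$. Their number for general $u$ is the \emph{Euclidean distance degree} (ED degree) of $X(\f)$. Draisma, Horobe\c{t}, Ottaviani, Sturmfels, and Thomas \cite{DHOST} showed that for general $\f$ it equals
\begin{equation}\label{eq:E}
 E\ :=\ d_1\cdots d_m\sum_{i_1+\cdots+i_m\leq n-m}(d_1-1)^{i_1}\cdots(d_m-1)^{i_m}.
\end{equation}
For a hypersurface of degree $d$ this is $d+d(d-1)+\cdots+d(d-1)^{n-1}$.

The ED degree counts complex solutions, but only the real ones are candidates for a nearest point. Fulton \cite{Fulton} raised the general problem of how many solutions of an enumerative problem can be real; see \cite{Sottile} for an overview. The answer depends on the problem: all $3264$ conics tangent to five conics can be real \cite{RTV}, while by a theorem of Klein at most one third of the flexes of a general real plane curve are real. For critical points we are led to three questions:
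\begin{enumerate}
 \item Can all $E$ critical points be real?
 \item If so, can this happen for most data points $u$ on one fixed variety?
 \item What happens for the other standard objective functions, namely polynomials and likelihood functions?
\end{enumerate}
We answer these questions for all $n$, $m$, and $d_1,\ldots,d_m$. Throughout, $\cP$ denotes the real vector space of systems $\f$ with $\deg f_i\leq d_i$, and ``open'' refers to the Euclidean topology.

\subsection{Real normals}
The first two questions have a positive answer.

\begin{theorem}\label{thm:ED}
Let $1\leq m\leq n$ and $d_1,\ldots,d_m\geq1$.
\begin{enumerate}
 \item For every finite set $Q\subset\R^n$ there is a nonempty open set of systems $\f\in\cP$ such that $X(\f)$ is a smooth complete intersection and, for every $u\in Q$, the function $\varphi_u$ has exactly $E$ complex critical points on $X(\f)$, all of them real and nondegenerate.
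 \item Let $\nu$ be a probability measure on $\R^n$ with a density, and let $\eta>0$. There is a nonempty open set of systems $\f\in\cP$, each of which satisfies the same conclusion for all $u$ in a set of $\nu$-measure at least $1-\eta$.
\end{enumerate}
\end{theorem}

The expected number of real critical points for random $u$ is called the \emph{average ED degree} in \cite{DHOST}. By part (2), its supremum over general complete intersections is $E$, whichever density is used.

\subsection{Polynomial optimization and likelihood}
Let $H_r$ be the complete homogeneous symmetric polynomial of degree $r$. Nie and Ranestad \cite{NR} counted the complex critical points of a general polynomial objective under general polynomial constraints. In a problem with inequality constraints any subset of the constraints may be active, so in the next statement we allow $m>n$ and treat all subsets at once.

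\begin{theorem}\label{thm:NR}
For all $n,m\geq 1$ and $d_0,\ldots,d_m\geq1$ there is a nonempty open set of tuples of real polynomials $f_0,\ldots,f_m$ of these degrees with the following property. For every $I\subseteq\{1,\ldots,m\}$ with $|I|\leq n$, the polynomial $f_0$ has exactly
\begin{equation}\label{eq:NR}
 N(I)\ :=\ \Big(\prod_{i\in I}d_i\Big)\,H_{n-|I|}\big(d_0-1,\,(d_i-1)_{i\in I}\big)
\end{equation}
complex critical points on $\{f_i=0,\ i\in I\}$, all of them real and nondegenerate.
\end{theorem}

For instance, a quadratic program with $m\leq n$ quadratic equality constraints can have $2^m\binom nm$ real critical points.

For the statistical problem put $x_0:=1-x_1-\cdots-x_n$, and let $\Delta$ be the simplex of vectors $(u_0,\ldots,u_n)$ with positive entries of sum one. The \emph{log-likelihood function} of $u\in\Delta$ is $\ell_u:=\sum_{i=0}^n u_i\log|x_i|$. Its complex critical points on $X(\f)$ are the zeros of the form $\sum_i u_i\,dx_i/x_i$ on $X(\f)\setminus\{x_0\cdots x_n=0\}$. Ho\c{s}ten, Khetan, and Sturmfels \cite{HKS} showed that for general $\f$ and $u$ their number, the \emph{maximum likelihood degree}, is
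\begin{equation}\label{eq:ML}
 M\ :=\ d_1\cdots d_m\sum_{i_1+\cdots+i_m\leq n-m}d_1^{\,i_1}\cdots d_m^{\,i_m}.
\end{equation}

\begin{theorem}\label{thm:ML}
Let $1\leq m\leq n$, let $\nu$ be a probability measure on $\Delta$ with a density, and let $\eta>0$. There is a nonempty open set of systems $\f\in\cP$ such that, with $\nu$-probability at least $1-\eta$, the function $\ell_u$ has exactly $M$ complex critical points on $X(\f)$, all of them real and nondegenerate.
\end{theorem}

\subsection{Connections to earlier work}
Some cases of the first question are classical. The case $m=n$ is the sharpness of B\'ezout's bound over the reals, and a general ellipsoid has $2n$ real normals through its center. Real normals of plane curves, where $E=d^2$, were studied by Piene, Riener, and Shapiro \cite{PRS}. Kozhasov \cite{Kozhasov} proved that all critical points of a form of any degree on the unit sphere can be real, which settled a conjecture of Abo, Seigal, and Sturmfels \cite{ASS}.

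The closest earlier result is due to Orevkov \cite{Orevkov}. He proved that Risler's bound \cite{Risler} for the total curvature of a real affine hypersurface is sharp. In our terms this is the case of a linear objective and a single constraint. We extend it to every codimension in Corollary~\ref{cor:curv}. We are not aware of an earlier proof that \eqref{eq:E}, \eqref{eq:NR}, or \eqref{eq:ML} is attained in general, even for hypersurfaces.

Our polynomials come from the recursion $F_j=hF_{j-1}+\eps_jg_j$ with $h$ affine. This is the recursion of Harnack \cite{Harnack}. It is a special case of Viro's patchworking \cite{Viro}, in which the Newton simplex is cut into layers of height one as in the work of Itenberg and Viro \cite{IV}. The use of a thin hyperbola to split one real solution into two goes back to Fulton and to \cite{RTV}. The task here is to control, in every dimension and for several equations at once, the signs that decide whether such a splitting is real. We do this by placing the $g_j$ near powers of two affine functions, alternating with the parity of $j$, and by building each $g_j$ in the same way.

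\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the complex counts and the facts on Lagrange multipliers, arrangements, and sampling that we need. In Section~\ref{sec:main} we prove a transfer theorem, which carries real critical points of arbitrary smooth functions from affine subspaces to complete intersections. Section~\ref{sec:appl} derives the three theorems above, and Section~\ref{sec:curv} treats total curvature. We close with some questions that remain open.

\section{Preliminaries}\label{sec:prelim}

We write $[m]:=\{1,\ldots,m\}$ and $\f_I:=(f_i)_{i\in I}$. The coefficient of $t^k$ in a power series $G$ is $[t^k]\,G$, and $0^0:=1$. A property holds for \emph{general} members of a family if it holds on a dense Zariski open subset. Every nonempty open set of real coefficient vectors contains a nonempty open set of general ones.

\subsection{Complex counts}
We use the following three results. In each of them the varieties involved are smooth complete intersections, by Bertini's theorem.

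\begin{theorem}\label{thm:counts}
Fix $n$ and the degrees.
\begin{enumerate}
 \item \cite{DHOST} For $m\leq n$, general $\f$, and general $u$, the function $\varphi_u$ has exactly $E$ complex critical points on $X(\f)$.
 \item \cite{NR} For $|I|\leq n$ and general $(f_0,\f)$, the polynomial $f_0$ has exactly $N(I)$ complex critical points on $X(\f_I)$.
 \item \cite{HKS} For $m\leq n$, general $\f$, and general $u$, the function $\ell_u$ has exactly $M$ complex critical points on $X(\f)$.
\end{enumerate}
\end{theorem}

These counts are linear combinations of the same numbers, the classical polar degrees. For $I\subseteq[m]$ and $0\leq k\leq n$ we define
\[
 \delta_k(I)\ :=\ [t^{n-k}]\ \prod_{i\in I}\frac{d_it}{1-(d_i-1)t},\qquad \delta_k\ :=\ \delta_k([m]).
\]

\begin{lemma}\label{lem:polar}
We have
\[
 E=\sum_{k=0}^n\delta_k,\qquad N(I)=\sum_{k=0}^n(d_0-1)^k\,\delta_k(I),\qquad M=\sum_{k=0}^n\binom nk\delta_k .
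\]
\end{lemma}

\begin{proof}
The first two identities follow by expanding geometric series. The third sum is the residue at $t=0$ of
\[
 \frac{(1+t)^n}{t^n}\ \prod_{i=1}^m\frac{d_it}{1-(d_i-1)t}\ \frac{dt}{t}.
\]
Under the substitution $s=t/(1+t)$ this form becomes
\[
 \frac1{s^n}\ \prod_{i=1}^m\frac{d_is}{1-d_is}\ \frac{ds}{s(1-s)},
\]
whose residue at $s=0$ is $M$.
\end{proof}

\subsection{Morse points and Lagrange multipliers}
All functions in this subsection are real, smooth, and defined near a point $p$ of some Euclidean space.

\begin{definition}
We call $p$ a \emph{Morse point} of $(\Phi;q_1,\ldots,q_k)$ if all $q_i$ vanish at $p$, the differentials $dq_i(p)$ are linearly independent, and $p$ is a nondegenerate critical point of the restriction of $\Phi$ to the manifold $\{q_1=\cdots=q_k=0\}$. The numbers $a_i$ with $d\Phi(p)=\sum_i a_i\,dq_i(p)$ are its \emph{multipliers}.
\end{definition}

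On a manifold of dimension zero every point counts as a nondegenerate critical point. The usual bordered Hessian criterion says that $p$ is a Morse point with multipliers $a$ if and only if $(p,a)$ is a nondegenerate critical point of the Lagrangian $\Phi-\sum_i\alpha_iq_i$, in which the $\alpha_i$ are new variables. By the implicit function theorem, Morse points therefore persist and move continuously under small smooth deformations of $\Phi$ and the $q_i$.

The criterion also lets us move constraints into the objective function.

\begin{lemma}\label{lem:absorb}
The point $p$ is a Morse point of $(\Phi;q_1,\ldots,q_k,r_1,\ldots,r_l)$ with multipliers $(a,b)$ if and only if $(p,a)$ is a Morse point of $(\Phi-\sum_i\alpha_iq_i;\,r_1,\ldots,r_l)$ with multipliers $b$.
\end{lemma}

\begin{proof}
The two problems have the same Lagrangian.
\end{proof}

We call this \emph{absorbing} the constraints $q_1,\ldots,q_k$. Because of it, our objective functions $\Phi$ will live on open subsets of $\R^n\times\R^r$ for various $r\geq0$. Polynomials always depend on the first $n$ coordinates only.

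\subsection{Arrangements and regular functions}\label{subsec:regular}
A finite family $\cH$ of affine functions on $\R^n$ is in \emph{general position} if any $k\leq n$ of them have independent differentials and no $n+1$ of them have a common zero. For $J\subseteq\cH$ with $|J|\leq n$, the common zero set $\Lambda_J$ is then an affine subspace of dimension $n-|J|$, called a \emph{flat}. This includes $\Lambda_\emptyset=\R^n$.

\begin{definition}
A smooth function $\varphi$ on an open subset of $\R^n$ is \emph{regular} for $\cH$ if, for every flat $\Lambda_J$, no function in $\cH\setminus J$ vanishes at a critical point of $\varphi|_{\Lambda_J}$.
\end{definition}

Equivalently, no pair $(x,\nabla\varphi(x))$ lies in
\begin{equation}\label{eq:bad}
 B(\cH)\ :=\ \bigcup_{|J|\leq n-1}\ \bigcup_{h\in\cH\setminus J}\ \Lambda_{J\cup\{h\}}\times\operatorname{span}\{\nabla h':h'\in J\}.
\end{equation}
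This is a finite union of affine spaces of dimension $n-1$.

If $\varphi$ is regular, then all multipliers of a Morse point $p$ of $(\varphi;J)$ are nonzero. Indeed, if the multiplier of $h\in J$ were zero, then $p$ would be a critical point on $\Lambda_{J\setminus\{h\}}$ at which $h$ vanishes.

\subsection{From finite sets to probability}
Semialgebraic families of sets have finite Vapnik--Chervonenkis dimension \cite[Chapter 5]{vdD}. Hence the frequencies with which an independent sample falls into the members of such a family converge to their probabilities, almost surely and uniformly over the family \cite{VC}. Taking a large sample gives the following statement.

\begin{lemma}\label{lem:VC}
Let $W\subseteq\cP\times\R^b$ be semialgebraic, with fibers $W_{\f}\subseteq\R^b$. Let $\nu$ be a Borel probability measure on $\R^b$, let $Z$ be a $\nu$-null set, and let $\eta>0$. Then there is a finite set $Q\subset\R^b\setminus Z$ such that $Q\subseteq W_{\f}$ implies $\nu(W_{\f})\geq1-\eta$, for every $\f\in\cP$.
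\end{lemma}

\section{Patchworking Critical Points}\label{sec:main}

Critical points on affine subspaces are easy to find. For example, $\varphi_u$ has exactly one on each of them. In this section we show that, as far as real critical points are concerned, a complete intersection can imitate a collection of $\delta_k$ affine subspaces of dimension $k$, for $k=0,\ldots,n-m$.

\subsection{The transfer theorem and two examples}

\begin{theorem}\label{thm:transfer}
Let $\cH$ be a family of $m(2^n-1)$ affine functions on $\R^n$ in general position, and let $\mathcal F$ be a finite set of smooth functions that are regular for $\cH$. Suppose that every $\varphi\in\mathcal F$ has at least $c_k$ nondegenerate critical points on every flat of dimension $k$, for $k=0,\ldots,n$. Then there is a nonempty open set of systems $\f\in\cP$ such that $(\varphi;\f_I)$ has at least
\[
 \sum_{k=0}^n c_k\,\delta_k(I)
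\]
Morse points, for every $\varphi\in\mathcal F$ and every $I\subseteq[m]$ with $|I|\leq n$.
\end{theorem}

The flats that contribute are indexed by trees. Let $\cT_k$ be the set of words of length less than $k$ in the letters $0$ and $1$. It has $2^k-1$ elements, and we denote the empty word by $o$. A \emph{tree} is a finite nonempty set of words that is closed under taking prefixes. The \emph{branches} of a tree $S$ are
\[
 S_0:=\{w:0w\in S\},\qquad S_1:=\{w:1w\in S\}.
\]
Each branch is a tree or is empty. For an integer $j$, let $\bar\jmath\in\{0,1\}$ be its residue modulo two.

\begin{definition}\label{def:weight}
For $d\geq1$, the \emph{weight} of a tree $S$ is defined recursively by
\[
 \mu_d(S)\ :=\
 \begin{cases}
  d & \text{if } S_0=S_1=\emptyset,\\[4pt]
  \displaystyle 2\sum_{1\leq j\leq d-1,\ \bar\jmath=i}\mu_j(S_i) & \text{if } S_i \text{ is the only nonempty branch},\\[14pt]
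  \displaystyle\sum_{j=1}^{d-1}\mu_j(S_{\bar\jmath})\,\mu_{j+1}(S_{1-\bar\jmath}) & \text{if both branches are nonempty}.
 \end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:gf}
For every $d\geq1$ we have $\displaystyle\sum_S\mu_d(S)\,t^{|S|}=\frac{dt}{1-(d-1)t}$, where $S$ runs over all trees.
\end{lemma}

\begin{proof}
Call the left side $s_d$. Definition~\ref{def:weight} gives
\[
 s_d=t\Big(d+\sum_{j=1}^{d-1}(2s_j+s_js_{j+1})\Big).
\]
Thus $s_1=t$ and
\begin{equation}\label{eq:rec}
 s_{d+1}-s_d=t\,(1+2s_d+s_ds_{d+1}).
\end{equation}
Since $1-ts_d$ is invertible, \eqref{eq:rec} determines $s_{d+1}$ from $s_d$. The claimed series satisfy \eqref{eq:rec}, since for them both sides are equal to
\[
 \frac{t(1+t)}{(1-dt)(1-(d-1)t)}.\qedhere
\]
\end{proof}

\begin{example}
Consider the hyperbola $y(y+\eps_1x)+\eps_2=0$ with $0<\eps_2\ll\eps_1^2\ll1$, and take $u=(1,1)$. The hyperbola passes twice near $(1,0)$, the foot of the normal from $u$ to the line $y=0$. This gives two critical points. It also has two sharp tips near the origin, and each tip carries one more. So the line and the point both have weight two, and all four normals through $u$ are real. The sign of $\eps_2$ matters: for $\eps_2<0$ there are no tips.
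\end{example}

\begin{example}
For a cubic surface in $\R^3$, the trees of nonzero weight with at most three vertices are the following.
\[
\begin{array}{c|ccccc}
 S & \{o\} & \{o,1\} & \{o,0\} & \{o,0,1\} & \{o,0,01\}\\ \hline
 \text{flat} & \text{plane} & \text{line} & \text{line} & \text{point} & \text{point}\\
 \mu_3(S) & 3 & 2 & 4 & 8 & 4
\end{array}
\]
The construction below yields a cubic surface with $21$ real normals through $u$. Their feet form five clusters, of sizes $3$, $2$, $4$, $8$, and $4$.
\end{example}

\subsection{Smoothing a product}
We begin with the local analysis. Its four cases account for the four terms in the identity $s_{d+1}=t+s_d+2ts_d+ts_ds_{d+1}$, which is \eqref{eq:rec}.

\begin{lemma}\label{lem:local}
Let $\Phi,h,v,g$ be smooth functions near $p$, and put $F_\eps:=hv+\eps g$. Consider the following situations.
\begin{enumerate}
 \item[(a)] $p$ is a Morse point of $(\Phi;h)$, and $v(p)g(p)\neq0$.
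 \item[(b)] $p$ is a Morse point of $(\Phi;v)$, and $h(p)\neq0$.
 \item[(c)] $p$ is a Morse point of $(\Phi;h,v)$ with multipliers $(A,B)$, and $AB\,g(p)<0$.
 \item[(d)] $p$ is a Morse point of $(\Phi;h,v,g)$ with multipliers $(A,B,C)$, and $BC\neq0$.
\end{enumerate}
For all small $\eps>0$, the point $p$ gives rise to one Morse point of $(\Phi;F_\eps)$ in cases (a), (b), (d), and to two distinct ones in case (c). These points tend to $p$ as $\eps\to0$, and $h$ does not vanish at them.
\end{lemma}

\begin{proof}
(a) Near $p$ we have $F_\eps=v\,(h+\eps g/v)$, and $v$ does not vanish. So the Morse point persists. At the new point, $h=-\eps g/v\neq0$.

(b) Write $F_\eps=h\,(v+\eps g/h)$ and argue in the same way.

(c) Put $z:=h/g$, and complete $z,v$ to local coordinates $(z,v,y)$ centered at $p$. Then $\Phi_z(p)=Ag(p)$, $\Phi_v(p)=B$, $\Phi_y(p)=0$, and the matrix $\Phi_{yy}(p)$ is invertible. We have $F_\eps=g\,(zv+\eps)$, so $dF_\eps\neq0$ on the zero set of $F_\eps$ near $p$. With $\tau:=\sqrt\eps$, this zero set is parametrized by
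\[
 (s,y)\mapsto(\tau s,\,-\tau/s,\,y),\qquad s\neq0 .
\]
After dividing the $s$-derivative by $\tau$, the equations for a critical point become
\[
 \Phi_y=0,\qquad \Phi_z+s^{-2}\,\Phi_v=0,
\]
with all derivatives evaluated at $(\tau s,-\tau/s,y)$. This system is smooth in $\tau$, also at $\tau=0$. For $\tau=0$ it has the two real solutions
\[
 y=0,\qquad s=\pm\sqrt{-B/(Ag(p))}.
\]
At these solutions the Jacobian with respect to $(y,s)$ is block triangular, with invertible diagonal blocks $\Phi_{yy}(p)$ and $-2B/s^3$. The implicit function theorem gives two nondegenerate critical points for small $\tau>0$. They satisfy $z=\tau s\neq0$.

(d) Complete $h,v,g$ to local coordinates $(h,v,g,y)$ centered at $p$. Then $dF_\eps\neq0$, and the zero set of $F_\eps$ is parametrized by
\[
 (s,t,y)\mapsto(\eps s,\,\eps t,\,-\eps st,\,y).
\]
After dividing the derivatives in $s$ and $t$ by $\eps$, the equations for a critical point become
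\[
 \Phi_y=0,\qquad \Phi_h-t\,\Phi_g=0,\qquad \Phi_v-s\,\Phi_g=0 .
\]
For $\eps=0$ they have the solution $y=0$, $s=B/C$, $t=A/C$. There the Jacobian is block triangular, with invertible diagonal blocks $\Phi_{yy}(p)$ and $\left(\begin{smallmatrix}0&-C\\-C&0\end{smallmatrix}\right)$. So the solution persists and is nondegenerate. Since $B\neq0$, it satisfies $h=\eps s\neq0$.
\end{proof}

\subsection{Stacking layers}
Only case (c) of Lemma~\ref{lem:local} involves a sign, and this sign depends on the objective function through the multipliers. We now show that the dependence disappears when the same factor $h$ is used repeatedly.

Let $h$ be an affine function, let $g_1,\ldots,g_d$ be real polynomials with $\deg g_j\leq j$, and put $g_0:=1$ and $\eps_0:=1$. For positive numbers $\eps_1,\ldots,\eps_d$ define
\begin{equation}\label{eq:stack}
 F_0:=1,\qquad F_j:=hF_{j-1}+\eps_jg_j,\qquad\text{so that}\qquad F_d=h^d+\sum_{j=1}^d\eps_j\,g_j\,h^{d-j}.
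\end{equation}

\begin{definition}
A \emph{seed} for a function $\Phi$ is a point $p$ together with one of the following types, where $1\leq j\leq d-1$.
\begin{itemize}
 \item Type I, of weight $d$: the point $p$ is a Morse point of $(\Phi;h)$, and none of $g_1,\ldots,g_d$ vanishes at $p$.
 \item Type II$_j$, of weight $2$: the point $p$ is a Morse point of $(\Phi;h,g_j)$, the multiplier of $g_j$ is nonzero, and $g_{j-1}(p)\,g_{j+1}(p)>0$.
 \item Type III$_j$, of weight $1$: the point $p$ is a Morse point of $(\Phi;h,g_j,g_{j+1})$, and the multipliers of $g_j$ and $g_{j+1}$ are nonzero.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:stack}
Suppose we are given finitely many functions $\Phi$, each with an open set $U$ and a finite set of seeds in $U$. Then there are arbitrarily small $\eps_1,\ldots,\eps_d>0$ such that, for each of these functions, the number of Morse points of $(\Phi;F_d)$ in $U$ is at least the total weight of its seeds.
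\end{lemma}

\begin{proof}
We first express the seeds in terms of the $F_j$. On $\{h=0\}$ we have $F_j=\eps_jg_j$. At a point $p$ with $h(p)=0$, and for $j\geq1$, we also have
\[
 dF_j(p)=\eps_{j-1}\,g_{j-1}(p)\,dh+\eps_j\,dg_j(p).
\]
Hence a seed of type II$_j$ or III$_j$ remains a Morse point when the constraint $g_j$ is replaced by $F_j$. The multipliers $(a,b)$ of $(h,g_j)$ turn into the multipliers
\[
 A=a-\frac{b\,\eps_{j-1}\,g_{j-1}(p)}{\eps_j},\qquad B=\frac b{\eps_j}
\]
of $(h,F_j)$. In type III$_j$ the multiplier of $g_{j+1}$ is unchanged. For a seed of type II$_j$ we get
\begin{equation}\label{eq:sign}
 \eps_j^2\,AB\,g_{j+1}(p)\ =\ \eps_j\,ab\,g_{j+1}(p)\ -\ \eps_{j-1}\,b^2\,g_{j-1}(p)\,g_{j+1}(p).
\end{equation}
The right side is negative once $\eps_j/\eps_{j-1}$ is small enough.

We now choose $\eps_1,\eps_2,\ldots,\eps_d$ in this order. Each $\eps_j$ is taken so small that \eqref{eq:sign} is negative for all seeds of type II$_j$. Along the way we build, for each $\Phi$, a finite set $C_j\subset U\setminus\{h=0\}$ of Morse points of $(\Phi;F_j)$, starting with $C_0:=\emptyset$.

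Suppose that $0\leq j\leq d-1$, and that $\eps_1,\ldots,\eps_j$ and the sets $C_j$ have been chosen. We apply Lemma~\ref{lem:local} with $v=F_j$, $g=g_{j+1}$, and $\eps=\eps_{j+1}$. The seeds of type I fall under case (a), and the points of $C_j$ fall under case (b). If $j\geq1$, the seeds of type II$_j$ fall under case (c) by \eqref{eq:sign}, and those of type III$_j$ fall under case (d).

These four sets of points are pairwise disjoint. Indeed, $C_j$ misses $\{h=0\}$, and the three types are distinguished by which of $g_j$ and $g_{j+1}$ vanish. So for small $\eps_{j+1}$ the resulting Morse points of $(\Phi;F_{j+1})$ are distinct and lie in $U\setminus\{h=0\}$. Let $C_{j+1}$ be the set they form.

A seed of type I adds one point at each of the $d$ steps. A seed of type II$_j$ adds two points at one step, and a seed of type III$_j$ adds one point at one step. Thus $|C_d|$ is the total weight of the seeds.
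\end{proof}

\subsection{One equation}
Let $(h_w)_{w\in\cT_k}$ be nonconstant affine functions on $\R^n$. A \emph{test} for this family consists of a smooth function $\Phi$ on an open set $U\subseteq\R^n\times\R^r$, a tree $S\subseteq\cT_k$, and a point $p\in U$, subject to two conditions:
\begin{itemize}
 \item $p$ is a Morse point of $(\Phi;(h_w)_{w\in S})$, and all its multipliers are nonzero;
 \item $h_w(p)\neq0$ for all $w\in\cT_k\setminus S$.
\end{itemize}

\begin{proposition}\label{prop:one}
Let $d\geq1$, and let finitely many tests be given. Then there are real polynomials $F$ of degree at most $d$, arbitrarily close to $h_o^d$, with the following property. For every test, $(\Phi;F)$ has at least $\mu_d(S)$ Morse points in $U$ with nonzero multiplier.
\end{proposition}

\begin{proof}
We have $d\Phi(p)\neq0$ for every test. After shrinking $U$ we may therefore assume that $d\Phi$ vanishes nowhere on $U$. Then every Morse point of $(\Phi;F)$ in $U$ has a nonzero multiplier. We may also assume that $U$ is bounded, and that no $h_w$ with $w\notin S$ vanishes on its closure. Put $h:=h_o$.

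We use induction on $k$, for all $d$ at once. If $k=1$, then $S=\{o\}$ for every test. Take $g_1=\cdots=g_d=1$. Every $p$ is a seed of type I, and Lemma~\ref{lem:stack} gives the claim.

Let $k>1$. We will obtain $g_j$ from the induction hypothesis, applied in degree $j$ to the family $(h_{\bar\jmath w})_{w\in\cT_{k-1}}$. So $g_j$ can be taken as close to $(h_{\bar\jmath})^j$ as we like. If a test has $S_{\bar\jmath}=\emptyset$, then $h_{\bar\jmath}$ has no zero on the closure of its set $U$. We can therefore require that
\begin{equation}\label{eq:positive}
 g_j\cdot(h_{\bar\jmath})^j>0\ \text{ on } U,\quad\text{for every test with } S_{\bar\jmath}=\emptyset .
\end{equation}
This also holds for $j=0$, since $g_0=1$.

\smallskip
\emph{Step 1: even $j$.} Take a test with $S_0\neq\emptyset$, and absorb the constraints $h$ and $h_{1w}$, $w\in S_1$. Restrict the new variables to a neighborhood of their values in which none of them vanishes. By Lemma~\ref{lem:absorb}, this gives a test with tree $S_0$ for the family $(h_{0w})$.

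For each even $j$ with $2\leq j\leq d$, apply the induction hypothesis to all these tests, and call the resulting polynomial $g_j$. We translate back with Lemma~\ref{lem:absorb}. For every original test with $S_0\neq\emptyset$ we obtain a set $P_j\subset U$ of $\mu_j(S_0)$ Morse points of
\[
 \big(\Phi;\ h,\ g_j,\ (h_{1w})_{w\in S_1}\big),
\]
all of whose multipliers are nonzero.

\smallskip
\emph{Step 2: odd $j$.} We form tests with tree $S_1$ for the family $(h_{1w})$ in two ways. From an original test with $S_0=\emptyset$ and $S_1\neq\emptyset$ we obtain one by absorbing $h$. From an original test with two nonempty branches we obtain one for every even $i$ with $2\leq i\leq d$ and every $q\in P_i$, by absorbing $h$ and $g_i$ at $q$. The second condition for a test holds because $q\in U$. For fixed $i$ we use pairwise disjoint neighborhoods of the points of $P_i$ inside $U$. As before, we keep the new variables away from zero.

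For each odd $j\leq d$, apply the induction hypothesis to this finite collection of tests, and call the resulting polynomial $g_j$.

\smallskip
\emph{Step 3: counting seeds.} Fix an original test. There are three cases.

If $S=\{o\}$, then $p$ is a seed of type I by \eqref{eq:positive}. Its weight is $d=\mu_d(S)$.

Suppose that $S_i$ is the only nonempty branch, and let $1\leq j\leq d-1$ with $\bar\jmath=i$. By Step 1 or Step 2, the problem $(\Phi;h,g_j)$ has $\mu_j(S_i)$ Morse points in $U$ with nonzero multipliers. The indices $j-1$ and $j+1$ both have residue $1-i$. So by \eqref{eq:positive}, the product $g_{j-1}g_{j+1}$ has on $U$ the sign of $(h_{1-i})^{2j}$, which is positive. Hence these points are seeds of type II$_j$. Summing over $j$, their total weight is $\mu_d(S)$.

Suppose that both branches are nonempty, and let $1\leq j\leq d-1$. One of $j$ and $j+1$ is even and the other is odd. By Step 2, the problem $(\Phi;h,g_j,g_{j+1})$ has $\mu_j(S_{\bar\jmath})\,\mu_{j+1}(S_{1-\bar\jmath})$ distinct Morse points in $U$ with nonzero multipliers. They are seeds of type III$_j$. Summing over $j$, their total weight is again $\mu_d(S)$.

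Lemma~\ref{lem:stack} now provides $F:=F_d$. By \eqref{eq:stack}, it can be taken arbitrarily close to $h^d$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Label the members of $\cH$ as $h_{i,w}$, with $i\in[m]$ and $w\in\cT_n$. A \emph{forest} on $I\subseteq[m]$ is a tuple of trees $\bS=(S^i)_{i\in I}$ with $|\bS|:=\sum_i|S^i|\leq n$. Each $S^i$ is then contained in $\cT_n$. So a forest determines the subset
\[
 J(\bS):=\{h_{i,w}: i\in I,\ w\in S^i\}
\]
of $\cH$, and a flat of dimension $n-|\bS|$. Different forests give different subsets.

For each $\varphi\in\mathcal F$ and each forest $\bS$, choose $c_{n-|\bS|}$ Morse points $p$ of $(\varphi;J(\bS))$. By regularity their multipliers are nonzero, and the members of $\cH$ that vanish at $p$ are exactly those in $J(\bS)$. In particular, all points chosen for one function $\varphi$ are distinct. Give them pairwise disjoint neighborhoods $U_p$, on which no member of $\cH\setminus J(\bS)$ vanishes.

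We choose $f_1,\ldots,f_m$ in turn, and maintain the following property. After $f_1,\ldots,f_l$ have been chosen, the problem
\begin{equation}\label{eq:mixed}
 \big(\varphi;\ (f_i)_{i\in I,\,i\leq l},\ (h_{i,w})_{i\in I,\,i>l,\,w\in S^i}\big)
\end{equation}
has at least $\prod_{i\in I,\,i\leq l}\mu_{d_i}(S^i)$ Morse points in $U_p$ with nonzero multipliers, for all $\varphi$, $\bS$, and $p$.

For $l=0$ the point $p$ itself will do. Assume the property for some $l<m$. If $l+1\notin I$, then \eqref{eq:mixed} does not change in the next step. If $l+1\in I$, select the stated number of Morse points and give them disjoint neighborhoods inside $U_p$. At each of them absorb all constraints except the $h_{l+1,w}$, and keep the new variables away from zero. Altogether this yields finitely many tests for the family $(h_{l+1,w})_{w\in\cT_n}$. Let $f_{l+1}$ be the polynomial that Proposition~\ref{prop:one} provides for $d=d_{l+1}$. By Lemma~\ref{lem:absorb}, each selected point is replaced by $\mu_{d_{l+1}}(S^{l+1})$ Morse points with nonzero multipliers. This proves the property for $l+1$.

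For $l=m$ we find that the number of Morse points of $(\varphi;\f_I)$ is at least
\[
 \sum_{\bS\text{ on }I}c_{n-|\bS|}\prod_{i\in I}\mu_{d_i}(S^i)\ =\ \sum_{k=0}^nc_k\,\delta_k(I),
\]
where the equality follows from Lemma~\ref{lem:gf}. Since Morse points persist, the same bounds hold on a neighborhood of $\f$ in $\cP$.
\end{proof}

\section{Fully Real Optimization Problems}\label{sec:appl}

We now prove the theorems from the introduction. In each case we find the numbers $c_k$, check regularity, and compare the resulting lower bound with the complex count.

\subsection{Distance functions}

\begin{proof}[Proof of Theorem~\ref{thm:ED}]
(1) Choose $\cH$ in general position. The function $\varphi_u$ has one nondegenerate critical point on each flat, so we take $c_k=1$. By \eqref{eq:bad}, it is regular unless $u=x-\xi/2$ for some $(x,\xi)\in B(\cH)$. These points $u$ lie in finitely many hyperplanes, which move along when $\cH$ is translated. After a suitable translation of $\cH$, all $\varphi_u$ with $u\in Q$ are therefore regular. Theorem~\ref{thm:transfer} and Lemma~\ref{lem:polar} give a nonempty open set $\mathcal O\subseteq\cP$ on which $(\varphi_u;\f)$ has at least $E$ Morse points for each $u\in Q$.

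The complex pairs $(\f,u)$ for which $X(\f)$ is a smooth complete intersection with exactly $E$ critical points form a constructible set. It is dense by Theorem~\ref{thm:counts}(1). Membership depends only on the translated system $\f(\,\cdot+u)$. So for every fixed $u$, a general $\f$ has exactly $E$ complex critical points. Any general $\f\in\mathcal O$ thus has the required properties.

(2) Let $W$ be the set of real pairs $(\f,u)$ such that $(\varphi_u;\f)$ has at least $E$ Morse points. It is semialgebraic. Take the finite set $Q$ from Lemma~\ref{lem:VC}, and the open set $\mathcal O$ constructed for $Q$ in part (1). Then $\nu(W_{\f})\geq1-\eta$ for all $\f\in\mathcal O$. If $\f$ is also general, then there are exactly $E$ complex critical points for almost every $u$.
\end{proof}

\subsection{Polynomial objectives}

\begin{proof}[Proof of Theorem~\ref{thm:NR}]
Choose $\cH$ in general position. Choose linear coordinates $y_1,\ldots,y_n$ on $\R^n$ such that $y_1,\ldots,y_k$ restrict to coordinates on every flat of dimension $k$, for all $k$. A general choice has this property. Let $T$ be a real univariate polynomial of degree $d_0$ whose derivative has $d_0-1$ simple real roots, and put
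\[
 \psi\ :=\ \sum_{i=1}^n\tau^{\,i-1}\,T(y_i),\qquad\tau>0 .
\]
On a flat of dimension $k$, the coordinates $y_{k+1},\ldots,y_n$ are affine functions of $y_1,\ldots,y_k$. After dividing the $i$-th partial derivative by $\tau^{i-1}$, the equations for a critical point on the flat take the form
\[
 T'(y_i)+\tau\,R_i(y_1,\ldots,y_k,\tau)=0,\qquad i=1,\ldots,k,
\]
with polynomials $R_i$. So for small $\tau$, the polynomial $\psi$ has at least $c_k=(d_0-1)^k$ nondegenerate critical points on every flat of dimension $k$.

The same holds for $f_0:=\psi+\langle a,x\rangle$ if $a\in\R^n$ is small. This function is regular unless $a=\xi-\nabla\psi(x)$ for some $(x,\xi)\in B(\cH)$. Such $a$ form a null set, because $B(\cH)$ has dimension $n-1$. We choose a small $a$ outside this set.

By Theorem~\ref{thm:transfer} and Lemma~\ref{lem:polar}, there is a system $\f$ such that $(f_0;\f_I)$ has at least $N(I)$ Morse points for every $I$ with $|I|\leq n$. This remains true on a neighborhood of $(f_0,\f)$. For general members of this neighborhood there are no further complex critical points, by Theorem~\ref{thm:counts}(2).
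\end{proof}

\subsection{Likelihood functions}
On affine subspaces we use an observation of Varchenko \cite{Varchenko}: each bounded region of a real hyperplane arrangement contains a critical point of the associated likelihood function.

\begin{proof}[Proof of Theorem~\ref{thm:ML}]
Choose $\cH$ such that $\cH\cup\{x_0,\ldots,x_n\}$ is in general position. On a flat of dimension $k\geq1$, the equations $x_i=0$ define $n+1$ hyperplanes in general position. Such an arrangement has $\binom nk$ bounded regions \cite{Zaslavsky}. On each of them $\ell_u$ has a negative definite Hessian and tends to $-\infty$ at the boundary, so it has a nondegenerate maximum. A flat of dimension zero is a point in the domain of $\ell_u$. Hence we can take $c_k=\binom nk$ for all $k$ and all $u\in\Delta$.

Suppose that $\nabla\ell_u(x)=\xi$, that is, $u_i/x_i-u_0/x_0=\xi_i$ for $i\in[n]$. Put $\xi_0:=0$. Using $\sum_iu_i=\sum_ix_i=1$, we obtain
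\[
 u_i=x_i\Big(1+\xi_i-\sum_{j=0}^nx_j\xi_j\Big),\qquad i=0,\ldots,n .
\]
Thus the vectors $u\in\Delta$ for which $\ell_u$ is not regular lie in a polynomial image of $B(\cH)$. They form a $\nu$-null set. Let $Z$ be its union with $\R^{n+1}\setminus\Delta$.

The set $W$ of pairs $(\f,u)\in\cP\times\Delta$ such that $(\ell_u;\f)$ has at least $M$ Morse points is semialgebraic, since $\nabla\ell_u$ is rational. Take the finite set $Q$ that Lemma~\ref{lem:VC} provides for $W$ and $Z$. By Theorem~\ref{thm:transfer} and Lemma~\ref{lem:polar}, there is a nonempty open set of systems $\f$ with $Q\subseteq W_{\f}$, and hence with $\nu(W_{\f})\geq1-\eta$. For general $\f$ in this set, Theorem~\ref{thm:counts}(3) shows that there are no further complex critical points for almost every $u$.
\end{proof}

\section{Remarks on Total Curvature}\label{sec:curv}

Let $Y\subseteq\R^n$ be a smooth submanifold. In the normalization of Chern and Lashof \cite{CL}, its \emph{total absolute curvature} $\operatorname{tac}(Y)$ is the expected number of critical points on $Y$ of the linear function $\langle a,x\rangle$, where $a$ is uniformly distributed on the unit sphere. For a hypersurface, this is a constant multiple of the integral of the absolute Gaussian curvature. The case $m=1$ of the following statement is Orevkov's theorem \cite{Orevkov}.

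\begin{corollary}\label{cor:curv}
Let $1\leq m\leq n$. The supremum of $\operatorname{tac}(X(\f)\cap\R^n)$ over general $\f\in\cP$ is
\[
 \delta_0\ =\ d_1\cdots d_m\,H_{n-m}(d_1-1,\ldots,d_m-1).
\]
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:counts}(2) with $d_0=1$. For the lower bound choose $\cH$ in general position. By \eqref{eq:bad}, the function $\langle a,x\rangle$ is regular for all $a$ outside finitely many proper linear subspaces, and these meet the sphere in a null set $Z$. We take $c_0=1$ and $c_k=0$ for $k\geq1$.

Let $W$ be the semialgebraic set of pairs $(\f,a)$ for which $(\langle a,x\rangle;\f)$ has at least $\delta_0$ Morse points. Given $\eta>0$, Lemma~\ref{lem:VC} and Theorem~\ref{thm:transfer} yield a nonempty open set of systems $\f$ for which $W_{\f}$ has probability at least $1-\eta$. For a general member of this set we get $\operatorname{tac}(X(\f)\cap\R^n)\geq(1-\eta)\,\delta_0$.
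\end{proof}

\section{Discussion and Outlook}

Our results leave several questions open:
\begin{enumerate}
 \item How large must the coefficients of a fully real instance be?
 \item Which special families of varieties attain their ED degree over the reals?
 \item How many critical points of a likelihood function can be positive?
\end{enumerate}

On the first question: the sets of systems that we construct are open, so they contain systems with rational coefficients. However, the numbers $\eps_j$ are chosen by repeated use of the implicit function theorem, and we have not estimated them. Explicit values would provide test instances for real solvers with a known and maximal number of solutions.

On the second question: our construction uses products of general affine functions, and so it needs all monomials up to the given degree. For a prescribed support the analogue of Theorem~\ref{thm:ED} can fail. Already a general binomial $ax^d+b$ with $d\geq3$ has ED degree $d$ and at most two real zeros. We do not know a description of the supports for which the analogue holds.

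On the third question: Theorem~\ref{thm:ML} makes all critical points real, but it does not place them in the probability simplex. On each flat, at most one critical point of $\ell_u$ is positive. Determining the largest possible number of positive critical points is likely to need a different construction.

\end{document}
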